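\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\mbe}{\mathbb{E}}
\newcommand{\mbp}{\mathbb{P}}
\newcommand{\mbr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\title{Occam's hammer with learned priors and no size prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Occam's hammer turns confidence bounds for fixed objects into a bound for
the random output of an algorithm. It needs two priors chosen in advance,
one on the objects and one on the size of the output. We show that, for
independent observations, the first prior can be learned from those same
observations and the second can be dropped. The individual bounds remain
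arbitrary and use the whole sample. Priors learned on subsamples are
combined by a power mean, and the size prior can be dropped exactly when the
order of that mean is negative. For the minimum and the geometric mean we
find all the valid nondecreasing level functions. A second bound allows the
subsamples to be chosen after seeing the data. Both bounds contain the
original theorem, and their randomized forms do not need its monotonicity
assumption. When independence is not assumed and the pool is countable, the
second bound dominates every valid procedure.
\end{abstract}

\section{Introduction}

This paper gives a general method for certifying the output of an algorithm
by comparing it with what can be predicted from parts of the data. We observe
$X$ and consider a pool $\cH$ of objects. For each fixed $h\in\cH$ and each
level $t$, some statement about $h$ is known to fail only on a ``bad event''
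$\cB(h,t)$ of probability at most $t$. An algorithm draws $h$ from a
data-dependent density $\theta_X$. We want a level $\Delta$, as large as
possible, such that $X\in\cB(h,\Delta)$ has probability at most $\delta$.
For instance, $h$ may be a classifier and the statement an upper bound on its
error.

Blanchard and Fleuret \cite{BF} answered this question with \emph{Occam's
hammer}. If the bad events grow with $t$, one may take
\begin{equation}\label{old}
\Delta=\min\bigl\{1,\ \delta\pi(h)\,\beta_0(1/\theta_X(h))\bigr\},
\qquad \beta_0(x)=\int_0^x u\,d\gamma(u).
\end{equation}
Here the \emph{complexity prior} $\pi$ is a density on $\cH$ and the
\emph{size prior} $\gamma$ is a distribution on $(0,\infty)$. Both are fixed
in advance. Since $\beta_0(x)\le x$, the level is small whenever $\pi$ fails
to anticipate the output. Estimating the priors from the data was proposed in
\cite{BF} as a direction for further work.

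The bound \eqref{old} has since been developed in multiple testing \cite{BR}
and in PAC-Bayes theory \cite{Cat,Riv,Via}. For finite pools it has been
extended to e-values \cite{XWR} and improved by randomization \cite{XR}.
Data-dependent priors are available when they are differentially private, or
otherwise have bounded max-information \cite{Dwo,DR}. They are also available
for losses that are sums over observations, by evaluating the loss on
held-out data \cite{Amb,MGG,Neg}. The general inequality of \cite{Riv} allows
any such prior, but leaves an exponential moment to be bounded. The size
prior can be avoided under assumptions on the dependence between objects, as
in \cite{BY} and in Wei's recent result for Gaussian statistics \cite{Wei}.

We assume only that the observations are independent. To give an example,
divide them into $k\ge2$ folds and let $\pi_j$ be \emph{any} density computed
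without fold $j$. We prove that \eqref{old} can be replaced by
\begin{equation}\label{kfold}
\Delta=\min\Bigl\{1,\ \Bigl(\bigl(1-\tfrac1k\bigr)\,\delta\,
\min_{j\le k}\frac{\pi_j(h)}{\theta_X(h)}\Bigr)^{k}\Bigr\}.
\end{equation}
No fixed prior appears, and each bad event may depend on all the data in any
way. Neither the exponent nor the constant $(1-1/k)^k\ge 1/4$ can be improved.

Section~\ref{main} states the general bounds, and Section~\ref{appl} applies
them to classifiers and to multiple testing. Section~\ref{tight} contains the
converses.

\section{Main results}\label{main}

\subsection{Setting}

Let $X=(X_1,\dots,X_n)$ have independent components, with values in arbitrary
measurable spaces. They need not be identically distributed. The case $n=1$
imposes nothing on the data and is the setting of \cite{BF}. The pool $\cH$
carries a $\sigma$-finite measure $\mu$. We fix $\delta\in(0,1)$, and all
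functions are assumed jointly measurable in their arguments.

\medskip\noindent
{\bf Assumption A:} for $h\in\cH$ and $t\in[0,1]$ we are given a set
$\cB(h,t)$ with $\mbp(X\in\cB(h,t))\le t$. The indicator
$\ind{x\in\cB(h,t)}$ is measurable in $(x,h,t)$, and $\cB(h,0)=\emptyset$.

\medskip\noindent
The bad events are \emph{nested} if $\cB(h,t)$ is nondecreasing in $t$. This
is the additional assumption under which \eqref{old} was proved.

An algorithm is a function $\theta_x(h)\in[0,\infty)$ with
$\int\theta_x\,d\mu\le1$; any missing mass is the probability of abstaining.
The \emph{failure probability} of a level $\Delta$ is
\[
\mbp\bigl(X\in\cB(h,\Delta)\bigr)
=\mbe\int \ind{X\in\cB(h,\Delta)}\,\theta_X(h)\,d\mu(h).
\]
If $\theta_X$ is uniform on a set, this is the expected false prediction rate
of \cite{BF}. Levels may involve a variable $U$, uniform on $(0,1)$ and
independent of $(X,h)$.

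\subsection{Learned priors}

For $J\subset\{1,\dots,n\}$, write $X_J=(X_i)_{i\in J}$.

\begin{defn}
A \emph{family of learned priors} consists of a fixed probability
distribution $w$ on the subsets $J$, and of functions $\pi_J(h)\in[0,\infty)$
that depend on the data only through $X_J$, such that
\[
\sum_J w_J\int\pi_J\,d\mu\le1 .
\]
It has \emph{coverage at most $\eps$} if $\sum_{J\ni i}w_J\le\eps$ for every
$i$.
\end{defn}

Usually each $\pi_J$ is a probability density. A fixed prior corresponds to
$w_\emptyset=1$ and $\eps=0$. Equal weights on $k$ disjoint blocks give
$\eps=1/k$, and equal weights on the complements of $k$ folds give
$\eps=1-1/k$. We combine the priors by the power means
\[
M_s(h)=\Bigl(\sum_{J:\,w_J>0}w_J\,\pi_J(h)^s\Bigr)^{1/s}.
\]
As usual, $M_0$ is the weighted geometric mean and $M_{-\infty}$ is the
minimum over the support of $w$.

\subsection{Warming up: two half samples}

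\begin{proposition}\label{two}
Assume {\bf(A)} with nested bad events. Let $\pi_1,\pi_2$ be probability
densities computed from disjoint parts of the sample. Then the level
\eqref{kfold} with $k=2$ has failure probability at most $\delta$.
\end{proposition}

\begin{proof}
Fix $h$. Put $M=\min(\pi_1(h),\pi_2(h))$ and $p=\inf\{t:X\in\cB(h,t)\}$, with
$\inf\emptyset=1$. Then $\mbp(p\le t)\le t$, so that for every event $S$
\[
\mbe\Bigl[\frac{\mathbf 1_S}{2\sqrt p}\Bigr]
\le\int_0^{\mbp(S)}\frac{dt}{2\sqrt t}=\sqrt{\mbp(S)} .
\]
Failure implies $p\le\Delta$, hence $\theta_X(h)\le\delta M/(2\sqrt p)$.
Writing $M=\int_0^\infty\ind{M>u}\,du$ and using independence, we get
\[
\mbe\Bigl[\frac{M}{2\sqrt p}\Bigr]
\le\int_0^\infty\!\sqrt{\mbp(\pi_1(h)>u)\,\mbp(\pi_2(h)>u)}\,du
\le\frac{\mbe\pi_1(h)+\mbe\pi_2(h)}2 .
\]
It remains to multiply by $\delta$ and integrate over $h$.
\end{proof}

The gain over \eqref{old} is unbounded. Let $n$ be even and let the $X_i$ be
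i.i.d.\ in $\cH=\mbr^d$, with covariance at most the identity. Let $\theta_X$
be uniform on the ball of radius $r=10\sqrt{d/n}$ around the sample mean. With
any bounded fixed prior, \eqref{old} is $O(n^{-d/2})$. Now let $\pi_j$ be
uniform on the ball of radius $2r$ around the mean of half $j$. By Markov's
inequality, both half means lie within $r$ of the sample mean with probability
at least $0.99$. In that case Proposition~\ref{two} gives the level
$\delta^2 4^{-d-1}$, which does not depend on $n$.

\subsection{General case}

For $0<\eta<\infty$ put
\[
C_\eta=(e\eta)^{1/\eta}\,\Gamma(1+1/\eta),\qquad\text{and let }C_\infty=1 .
\]
Thus $C_1=e$, and Stirling's formula gives $C_\eta\le e/\sqrt\eta$ for
$\eta\le1$. A \emph{level function} is a map $\beta:[0,\infty]\to[0,1]$ with
$\beta(0)=0$. The two theorems below are proved in the Appendix.

\begin{theorem}[Occam's hammer with learned priors]\label{one}
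Assume {\bf(A)}. Take a family of learned priors with coverage at most
$\eps\in[0,1)$, any $\eta\in(0,\infty]$, and any algorithm.

\smallskip\noindent
(a) If $\eps>0$, the level
\begin{equation}\label{new}
\Delta=\min\Bigl\{1,\ \frac1{C_\eta}
\Bigl(\frac{\eps\,\delta\,M_{-\eta}(h)}{U\,\theta_X(h)}\Bigr)^{1/(1-\eps)}\Bigr\}
\end{equation}
has failure probability at most $\delta$.

\smallskip\noindent
(b) More generally, and for $\eps=0$ as well, the same holds for
\[
\Delta=\beta_h\Bigl(\frac{\delta\,M_{-\eta}(h)}{C_\eta^{1-\eps}\,U\,\theta_X(h)}\Bigr)
\]
whenever each level function $\beta=\beta_h$ satisfies
\begin{equation}\label{cond}
\int_0^\infty\min(\beta(y),t)\,\frac{dy}{y^2}\le t^{\eps}
\qquad\text{for all }t\in(0,1].
\end{equation}
If the bad events are nested, $U$ may be replaced by $1$ in (a), and also in
(b) when the $\beta_h$ are nondecreasing.
\end{theorem}

\noindent{\bf Comments.} Formula \eqref{kfold} is the case $\eps=1-1/k$,
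$\eta=\infty$. Replacing the minimum by the harmonic mean costs a factor $e$
in the level, whatever the number of subsamples.

To recover Occam's hammer, take $\eps=0$, $\eta=\infty$ and
\[
\beta_h(y)=\min\{1,\ \delta\pi(h)\beta_0(y/(\delta\pi(h)))\},
\]
with $\beta_h=0$ if $\pi(h)=0$. Condition \eqref{cond} holds because
$\int\beta_0(x)x^{-2}dx=1$. We obtain \eqref{old} with $U\theta_X(h)$ in place
of $\theta_X(h)$. This level is at least as large and needs no nestedness.
Using $U$ to enlarge such levels is an idea of Xu and Ramdas \cite{XR}.

The proof rests on a Lorentz norm inequality for $M_{-\eta}$
(Lemma~\ref{lorentz}). For the minimum, that inequality and its proof by level
sets go back to Fournier \cite{Fou} and Blei and Fournier \cite{BlF}. We have
not seen the version for finite $\eta$ elsewhere.

\subsection{Choosing the subsamples after seeing the data}

In Theorem~\ref{one} a single poor prior can spoil the level, and $\eps$ is
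chosen beforehand. The next result removes both drawbacks, at the cost of
restoring a size prior. For nonnegative numbers $a=(a_J)$ define
\begin{equation}\label{psi}
\Psi(a)=\inf\Bigl\{y_1\cdots y_n:\ y\in(0,\infty)^n,\
\sum_J a_J\prod_{i\notin J}y_i^{-1}<1\Bigr\},
\end{equation}
with $\inf\emptyset=\infty$. Call a probability distribution $\rho$ on subsets
\emph{$\eps$-balanced} if $\sum_{J\ni i}\rho_J=\eps$ for every $i$.

\begin{theorem}\label{post}
Assume {\bf(A)}. Take any family of learned priors, any algorithm, and level
functions with $\int_0^\infty\beta_h(y)y^{-2}dy\le1$. Then the level
\[
\Delta=\beta_h(\Psi(a)),\qquad
a_J=\frac{\delta\,w_J\,\pi_J(h)}{U\,\theta_X(h)},
\]
has failure probability at most $\delta$. Moreover, for all $\eps\in[0,1)$ and
all $\eps$-balanced $\rho$,
\begin{equation}\label{dual}
\log\frac1{\Psi(a)}\le\frac1{1-\eps}\Bigl(
\sum_J\rho_J\log\frac{\theta_X(h)}{\pi_J(h)}
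+\sum_J\rho_J\log\frac{\rho_J}{w_J}+\log\frac U\delta\Bigr).
\end{equation}
For nested bad events and nondecreasing $\beta_h$, $U$ may be replaced by $1$.
\end{theorem}

\noindent{\bf Comments.} Inequality \eqref{dual} is deterministic, so $\eps$
and $\rho$ may be optimized after seeing $X$ and $h$. In particular, if
$w_\emptyset=1/2$, the choice $\rho_\emptyset=1$ is always available. Trying
learned priors then costs at most a factor $2$ in the fixed prior.

The proof splits an arbitrary statistic into one factor per observation
(Lemma~\ref{split}). Any bad event can then be treated like a deviation of a
sum.

\section{Applications}\label{appl}

\subsection{Randomized classifiers: a bound with constant remainder}

Let $X$ be an i.i.d.\ labeled sample and $\cH$ a set of classifiers. Write
$\cE(h)$ for the true error and $\widehat\cE(h)$ for the error on all $n$
points. Let $D_+(q\|p)$ be the Bernoulli relative entropy if $q<p$, and zero
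otherwise.

\begin{proposition}\label{class}
Take $k\ge2$ folds, and probability densities $\pi_j$ computed without fold
$j$. Draw $h$ from $\theta_X$ and put
$\ell_j=\log\frac{\theta_X(h)}{\delta\pi_j(h)}$ and $L=(\sum_j\ell_j)_+$.
For fixed $\eta\in(0,\infty)$, each of the following holds with probability at
least $1-\delta$:
\begin{align}
nD_+(\widehat\cE(h)\|\cE(h))&\le\bigl(k\max_j\ell_j+\log4\bigr)_+,\label{c1}\\
nD_+(\widehat\cE(h)\|\cE(h))&\le
\Bigl(\frac k\eta\log\Bigl(\frac1k\sum_je^{\eta\ell_j}\Bigr)+\log(4C_\eta)\Bigr)_+,
\label{c2}\\
nD_+(\widehat\cE(h)\|\cE(h))&\le L+2\log(1+L)+\log2 .\label{c3}
\end{align}
\end{proposition}

\begin{proof}
The events $\{nD_+(\widehat\cE(h)\|\cE(h))>\log(1/t)\}$ are nested and satisfy
{\bf(A)} by Chernoff's bound. Theorem~\ref{one}(a) with $\eps=1-1/k$ gives
\eqref{c1} and \eqref{c2}, since $\eps^k\ge1/4$. For \eqref{c3}, apply
Theorem~\ref{post} with $\rho=w$ and
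$\beta(y)=\frac12\min(y,1)(1+\log_+(1/y))^{-2}$.
\end{proof}

\noindent{\bf Comparison with PAC-Bayes bounds.}

$\bullet$ The empirical error is a sum, so the leading term $\sum_j\ell_j$ can
also be obtained by combining hold-out bounds, in the manner of \cite{MGG}.
With equal folds, the single-draw bound of \cite{Riv} and Maurer's inequality
\cite{Mau}, this leaves a remainder $k\log(2\sqrt{n/k})$. Proposition~3 of
\cite{BF}, which has a fixed prior, contains the remainder $\log n$. The
remainders in \eqref{c1} and \eqref{c2} are constants.

$\bullet$ What \eqref{c2} pays for is disagreement between the folds. Fix $R$
and take $\eta=1/(1+kR^2)$. Whenever the $\ell_j$ lie in an interval of length
$R$, Hoeffding's lemma bounds the right side of \eqref{c2} by
$L+\frac12\log(1+kR^2)+3$, however large $L$ and $n$ are.

$\bullet$ The proof uses the form of the error only to check {\bf(A)}. The
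same levels therefore apply to exact binomial intervals, to rank statistics
and to permutation tests, all computed on the full sample.

\subsection{Multiple testing: screening and testing on the same data}

Let $\cH$ be a finite set of hypotheses, with counting measure. Let $p_h$ be a
$p$-value computed from all the observations, so that $\mbp(p_h\le t)\le t$
when $h$ is true. The dependence between the $p_h$ is arbitrary. Take learned
priors with coverage at most $\eps\in(0,1)$, and discard the hypotheses with
$M_{-\infty}(h)=0$. Among the others, reject the largest set $A$ such that
\begin{equation}\label{stepup}
p_h\le\bigl(\eps\,\delta\,M_{-\infty}(h)\,|A|\bigr)^{1/(1-\eps)}
\qquad\text{for all }h\in A .
\end{equation}
Such a set exists because the property is preserved by unions.

\begin{proposition}
This procedure has false discovery rate at most $\delta$.
\end{proposition}

\begin{proof}
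Put $\cB(h,t)=\{p_h\le t\}$ if $h$ is true and $t>0$, and
$\cB(h,t)=\emptyset$ otherwise. Let $\theta_X$ be uniform on $A$, and zero if
$A$ is empty. Use the level \eqref{new} with $\eta=\infty$ and $U=1$. By
\eqref{stepup}, an element of $A$ fails exactly when it is a true hypothesis.
The failure probability is thus the false discovery rate.
\end{proof}

For example, let each half of the sample produce a shortlist of $s$
hypotheses, by any method. Hypotheses on both lists can then be tested on the
full data at the threshold $(\delta|A|/(2s))^2$, which does not involve
$|\cH|$. The Benjamini--Yekutieli threshold \cite{BY} is
$\delta|A|/(|\cH|\sum_{i\le|\cH|}i^{-1})$, so ours is larger when the
shortlists are short enough. Sample splitting and cross-screening
\cite{MMB,ZSR} also use shortlists, but they compute each $p$-value on the
part of the data that was not used for screening.

\section{Tightness}\label{tight}

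Call a formula for the level \emph{valid} if its failure probability is at
most $\delta$ for all i.i.d.\ data, pools, nested bad events, algorithms, and
learned priors with the given weights $w$. We first ask which means and which
level functions are valid.

\begin{proposition}\label{sharp}
Let $0<\eps<1$, and let $w$ be $\eps$-balanced and supported on sets of size
$\eps n$. Consider $\Delta=\beta(\delta M_s(h)/\theta_X(h))$ for a
nondecreasing level function $\beta$.
\begin{enumerate}
\item[(i)] For $s=-\infty$, this level is valid if and only if \eqref{cond}
holds. For every $s$, validity implies \eqref{cond}, and hence
$\beta(y)\le y^{1/(1-\eps)}$.
\item[(ii)] For $-1\le s<0$, the choice
$\beta(y)=\min\{1,c\,y^{1/(1-\eps)}\}$ is valid only if $c\le e\sqrt{|s|}$.
\item[(iii)] For $s=0$, the level is valid if and only if
$\int_0^\infty\beta(y^{1-\eps})y^{-2}dy\le1$. In particular, the choice in
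(ii) is invalid for every $c>0$.
\item[(iv)] For $s>0$, validity implies that $\beta$ vanishes on
$(0,\eps^{1/s})$.
\end{enumerate}
\end{proposition}

\noindent{\bf Comments.} A pure power as in \eqref{new} is therefore possible
exactly for means of negative order. For the minimum, the constant in
\eqref{new} gives equality in \eqref{cond} for every $t$, so it is optimal.
For $\eps\ge1/2$, which covers cross-validation with equal folds, no valid
nondecreasing level function of the minimum exceeds ours anywhere by more than
a factor $4$. For the same $\eps$ and for $\eta\le1$, the constant in
\eqref{new} is within a factor $4e^2$ of the best one. By (iv), simply
averaging the learned priors does not work.

The next statement allows arbitrary ways of combining the priors. It also
addresses the natural hope that Theorems \ref{one} and \ref{post} can be
merged, so that $\rho$ is chosen freely and no size prior is needed.

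\begin{proposition}\label{limits}
(i) Let $\Delta(r)$ be any valid level that is a function of the ratios
$r_J=\pi_J(h)/\theta_X(h)$. Then $\Delta(r)$ is at most the infimum in
\eqref{psi}, for $a_J=\delta w_Jr_J$, restricted to $y\in(0,1]^n$. For $k$
equally weighted folds with all $\delta r_j<1$, this gives
$\Delta(r)\le\prod_j(\delta r_j)$.

\smallskip\noindent
(ii) Let $M^*(h)$ be the supremum, over $\eps$-balanced $\rho$, of
$\min_{J:\rho_J>0}w_J\pi_J(h)/\rho_J$. For every $c>0$ there are $n$, $\eps$
and $w$ for which the level
$\min\{1,c\,(\eps\delta M^*(h)/\theta_X(h))^{1/(1-\eps)}\}$ is not valid.
\end{proposition}

By (i), the leading term $\sum_j\ell_j$ given by Theorem~\ref{post} cannot be
improved at any point where the $\ell_j$ are positive. By (ii), the merged
statement is false, even with an absolute constant.

Finally, when independence is not assumed, Theorem~\ref{post} cannot be
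improved at all. By a \emph{procedure} we mean an algorithm together with any
rule, possibly randomized, that assigns a level to the input $x$ and the
output $h$. The rule may use the whole of $\theta_x$ and may be tailored to
the algorithm.

\begin{theorem}[Completeness]\label{complete}
Let $\cH$ be countable, with counting measure. Suppose that a procedure has
failure probability at most $\delta$ for every finitely supported law of its
input and all nested bad events satisfying {\bf(A)}. The bad events are
allowed to depend on an extra independent uniform variable, which the
procedure does not see. Then there is an instance of Theorem~\ref{post}, with
$n=1$, the same algorithm and nondecreasing $\beta_h$, whose level given
$(x,h)$ is stochastically at least as large as that of the procedure whenever
$\theta_x(h)>0$.
\end{theorem}

\noindent{\bf Comments.} For $n=1$ there are two priors. One is fixed. The
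other sees all the data and plays the role of the additive error in
approximate max-information \cite{Dwo}. The closest earlier results are the
admissibility of the e-BY procedure \cite{XWR} and the complete classes for
testing with e-values in \cite{SW}. The duality argument follows the approach
used for merging $p$-values in \cite{VWW}.

\section{Conclusion}

With independent observations, Occam's hammer does not need priors fixed in
advance, and it still applies to arbitrary individual bounds. Learning from a
fraction $\eps$ of the data costs the exponent $1/(1-\eps)$. The same exponent
also pays for removing the size prior. The bound is useful when the subsamples
predict the output well, which can be checked on the data.

Two questions are left open. We have not described all valid procedures for
$n\ge2$. Also, the counterexample for Proposition~\ref{limits}(ii) uses small
$\eps$, and we do not know whether the merged bound holds with a constant
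depending on $\eps$.

\section{Appendix -- proofs}

Suppose the level has the form $\Delta(X,h,U\theta_X(h))$. The substitution
$v=U\theta_X(h)$ gives an integral over $0<v<\theta_X(h)$. Extending it to all
$v>0$ shows that the failure probability is at most
\begin{equation}\label{lift}
\int\mbe[Q_h(X)]\,d\mu(h),\qquad
Q_h(x)=\int_0^\infty\ind{x\in\cB(h,\Delta(x,h,v))}\,dv .
\end{equation}
We also use
\[
T_h(x)=\int_0^\infty\ind{x\in\cB(h,\beta_h(1/\lambda))}\,d\lambda .
\]
By {\bf(A)} and Tonelli's theorem, every event $S$ satisfies
\begin{equation}\label{T}
\mbe[T_h(X)\mathbf 1_S]\le\int_0^\infty\min(\beta_h(y),\mbp(S))\,\frac{dy}{y^2}.
\end{equation}

Finner's inequality \cite{Fin} states the following. If $f_J\ge0$ is a
function of $X_J$, and the numbers $\alpha_J\ge0$ satisfy
$\sum_{J\ni i}\alpha_J\le1$ for all $i$, then
$\mbe\prod_Jf_J^{\alpha_J}\le\prod_J(\mbe f_J)^{\alpha_J}$.

\begin{lemma}\label{lorentz}
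Let $w$ have coverage at most $\eps\in(0,1)$, let $F_J\in[0,\infty)$ be a
function of $X_J$, and let $M$ be the $w$-weighted mean of order $-\eta$ of the
$F_J$, where $\eta\in(0,\infty]$. Then
\[
\int_0^\infty\mbp(M>u)^\eps\,du\le C_\eta^{1-\eps}\sum_Jw_J\,\mbe F_J .
\]
\end{lemma}

\begin{proof}
Put $q=1/\eps$. Finner's inequality and the arithmetic--geometric mean
inequality give
\begin{equation}\label{finner}
\Bigl(\mbe\prod_Jf_J^{\,qw_J}\Bigr)^\eps\le\sum_Jw_J\,\mbe f_J .
\end{equation}
For $\eta=\infty$, take $f_J=\ind{F_J>u}$ and integrate over $u$.

For $\eta<\infty$, put $m=1/\eta$ and take $f_J=\exp(-(u/F_J)^\eta)$, read as
$0$ if $F_J=0$. Then
\[
\int_0^\infty f_J\,du=\Gamma(1+m)F_J,\qquad
\prod_Jf_J^{\,qw_J}=\exp(-q(u/M)^\eta).
\]
Let $Z$ be a standard exponential variable independent of $X$. Put $V=(Z/q)^m$
and $G(u)=\mbp(M>u)$. The expectation of the last product is
$\mbp(MV>u)=\mbe\,G(u/V)$. Integrating \eqref{finner} over $u$ gives
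\begin{equation}\label{smooth}
\int_0^\infty\bigl(\mbe\,G(u/V)\bigr)^\eps du\le\Gamma(1+m)\sum_Jw_J\,\mbe F_J .
\end{equation}
Let $\kappa=\mbe V^q=q^{-qm}\Gamma(1+qm)$, and let $\widetilde\mbe$ denote
expectation under the law of $V$ reweighted by $V^q/\kappa$. By Jensen's
inequality,
\[
\bigl(\mbe\,G(u/V)\bigr)^\eps
=\kappa^\eps\bigl(\widetilde\mbe[V^{-q}G(u/V)]\bigr)^\eps
\ge\kappa^\eps\,\widetilde\mbe\bigl[V^{-1}G(u/V)^\eps\bigr].
\]
The integral of the right side over $u$ is $\kappa^\eps\int G^\eps$. So
\eqref{smooth} proves the inequality with the constant
\[
\frac{\Gamma(1+m)}{\kappa^\eps}=\frac{c(m)}{c(qm)^\eps},
\qquad c(x)=e^xx^{-x}\Gamma(1+x).
\]
The function $c$ is nondecreasing. Indeed, the convexity of $\log\Gamma$ gives
$(\log\Gamma)'(1+x)\ge\log\Gamma(1+x)-\log\Gamma(x)=\log x$. The constant is
therefore at most $c(m)^{1-\eps}=C_\eta^{1-\eps}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{one}.} We start with (b). Fix $h$, and
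write $M=M_{-\eta}(h)$ and $K=C_\eta^{1-\eps}$. The substitution
$v=\delta M\lambda/K$ gives $Q_h=\delta MT_h/K$; both sides vanish if $M=0$.
If $\eps>0$, then \eqref{T}, \eqref{cond} and Lemma~\ref{lorentz} give
\[
\mbe[MT_h]=\int_0^\infty\mbe[T_h\ind{M>u}]\,du
\le\int_0^\infty\mbp(M>u)^\eps du\le K\sum_Jw_J\,\mbe\pi_J(h).
\]
If $\eps=0$, then $M=\pi_\emptyset(h)$ is not random, $\mbe T_h\le1$ and
$K\ge1$, so the same final bound holds. Inserting it in \eqref{lift} proves
(b).

For (a), take $\beta(y)=\min\{1,(\eps y)^{1/(1-\eps)}\}$. For $0<p<1$, the set
$\{\lambda>0:\beta(1/\lambda)>p\}$ has length $\eps p^{\eps-1}$. The left side
of \eqref{cond} is therefore $\int_0^t\eps p^{\eps-1}dp=t^\eps$.

When $\beta_h$ is nondecreasing, replacing $U$ by $1$ lowers the level. For
nested bad events this cannot increase the failure probability. \qed

\medskip
The next lemma is a pointwise form of the chain rule argument used to prove
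Shearer's inequality; see \cite{MT}.

\begin{lemma}\label{split}
Let $T(X)\ge0$ with $\mbe T\le1$. There are nonnegative, almost surely finite
functions $z_1,\dots,z_n$ of $X$ such that, almost surely,
\[
\prod_iz_i\ge T\qquad\text{and}\qquad
\mbe\Bigl[\prod_{i\notin J}z_i\Bigm|X_J\Bigr]=1\quad\text{for every }J .
\]
\end{lemma}

\begin{proof}
Let $N_i(x_1,\dots,x_i)$ be the integral of $T$ over the remaining
coordinates, so that $N_0=\mbe T$ and $N_n=T$. Put $z_i=N_i/N_{i-1}$ if
$0<N_{i-1}<\infty$, and $z_i=1$ otherwise. Almost surely on $\{T>0\}$, all the
$N_i$ are positive and finite, and then $\prod z_i=T/\mbe T\ge T$.

Each $z_i$ depends only on $x_1,\dots,x_i$, and has integral $1$ in $x_i$ for
every value of the earlier coordinates. Fix $x_J$ and integrate
$\prod_{i\notin J}z_i$ over the coordinates $i\notin J$, in decreasing order.
At each step $x_i$ occurs in only one remaining factor, namely $z_i$. The
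result is $1$, and by independence it is the conditional expectation.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{post}.} Fix $h$. By \eqref{T} we have
$\mbe T_h\le1$. Fix $x$ with $T_h(x)<\infty$, put $b_J=\delta w_J\pi_J(h)$,
and define for $\lambda>0$
\[
\varphi(\lambda)=\inf\Bigl\{\sum_Jb_J\prod_{i\notin J}z_i:\
z\in(0,\infty)^n,\ \prod_iz_i=\lambda\Bigr\}.
\]
Write $z=(\lambda\zeta_1,\zeta_2,\dots,\zeta_n)$ with $\prod\zeta_i=1$. This
exhibits $\varphi$ as an infimum of nonnegative, nondecreasing affine
functions of $\lambda$. Hence $\varphi$ is concave, nondecreasing and locally
Lipschitz on $(0,\infty)$. Set $\varphi(0)=\varphi(0+)$. By \eqref{psi},
\[
\Lambda(v):=1/\Psi(b/v)=\sup\{\lambda>0:\varphi(\lambda)<v\},
\qquad\sup\emptyset=0 .
\]
If $\Lambda(v)=\infty$, the level is zero and there is no failure. If
$\Lambda(v)=0$, then $v\le\varphi(0)$. In all other cases
$v=\varphi(\Lambda(v))$.

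Let $S=\{\lambda>0:x\in\cB(h,\beta_h(1/\lambda))\}$, a set of length $T_h(x)$.
We have just seen that the values of $v$ counted in $Q_h(x)$ lie in
$[0,\varphi(0)]\cup\varphi(S)$. Since $\varphi'$ is nonincreasing,
\[
Q_h(x)\le\varphi(0)+\int_S\varphi'
\le\varphi(0)+\int_0^{T_h(x)}\varphi'=\varphi(T_h(x)).
\]
Apply Lemma~\ref{split} to $T_h$. Use the vector $(z_i+\tau)_i$ in the
definition of $\varphi$, use monotonicity, and let $\tau\downarrow0$. This
gives $Q_h\le\sum_Jb_J\prod_{i\notin J}z_i$ almost surely. As $b_J$ is a
function of $X_J$, it follows that
$\mbe Q_h\le\delta\sum_Jw_J\mbe\pi_J(h)$. Now \eqref{lift} bounds the failure
probability by $\delta$.

For \eqref{dual}, let $y$ satisfy the constraint in \eqref{psi}. The
arithmetic--geometric mean inequality gives
\[
1>\sum_Ja_J\prod_{i\notin J}y_i^{-1}
\ge\prod_{J:\rho_J>0}(a_J/\rho_J)^{\rho_J}\cdot(y_1\cdots y_n)^{-(1-\eps)} .
\]
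Taking the infimum over $y$ gives \eqref{dual}. The last assertion holds
because $\Psi$ is nondecreasing in each $a_J$. \qed

\medskip\noindent{\bf A construction for the lower bounds.} Let $X$ be uniform
on the torus $\cH=[0,1)^n$, let $\mu$ be Lebesgue measure, and put $Y=X-h$
modulo $1$. Then $Y$ is uniform, whether we fix $h$ and vary $X$ or do the
reverse. Choose a uniformly distributed function $p(Y)\in[0,1]$, and
nonnegative functions $F_J(Y_J)$ and $v(Y)$ with $\sum w_J\mbe F_J\le1$ and
$\mbe v\le1$. Then
\[
\cB(h,t)=\{p(Y)<t\},\qquad\pi_J(h)=F_J(Y_J),\qquad\theta_X(h)=v(Y)
\]
meet all our requirements, and the failure probability is
$\mbe[v\,\ind{p<\Delta}]$.

Suppose that $\Delta=\beta(\delta M/\theta_X(h))$, where $\beta$ is
nondecreasing and $M$ is a function of the priors. Put
$g(t)=\sup\{\lambda>0:\beta(1/\lambda)>t\}$, with $\sup\emptyset=0$. Then
$\int_0^tg$ equals the left side of \eqref{cond}. Failure occurs wherever
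$0<v<\delta Mg(p)$. If $\mbe[Mg(p)]>1$, we can choose $v$ with
$\delta<\mbe v\le1$ and with $v<\delta Mg(p)$ wherever $v>0$. Hence
\begin{equation}\label{nec}
\text{validity implies}\quad\mbe[Mg(p)]\le1 .
\end{equation}

\noindent{\bf Proof of Proposition~\ref{sharp}.}
(i) Sufficiency is Theorem~\ref{one}. For necessity, take $p=(\max_iY_i)^n$
and $F_J=t^{-\eps}\ind{Y_i<t^{1/n}\text{ for all }i\in J}$. Each $F_J$ has
mean $1$, and $M_s=t^{-\eps}$ on $\{p<t\}$. So \eqref{nec} gives
$\int_0^tg\le t^\eps$, which is \eqref{cond}. If $\beta(y)=t>0$, then
\eqref{cond} gives $t/y\le t^\eps$, that is, $t\le y^{1/(1-\eps)}$.

In the other parts take $p=Y_1$. For a probability density $f$ on $[0,1]$, put
$F_J=f(Y_1)$ if $1\in J$ and $F_J=1$ otherwise. Then
$M_s=(\eps f^s+1-\eps)^{1/s}$ and $M_0=f^\eps$.

(ii) Let $\eta=-s$ and $W=\eta^{-1/2}\ge1$. Take $f(t)=1/(Wt)$ on
$[e^{-W},1]$, and zero elsewhere. On this interval $|\log f|\le W$. The
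inequality $e^x\le1+x+x^2$ for $|x|\le1$ implies
\[
\eps e^\lambda+1-\eps\le\exp\bigl(\eps\lambda+\eps(1-\eps)\lambda^2\bigr)
\qquad(|\lambda|\le1).
\]
With $\lambda=-\eta\log f$, this gives $M_s\ge e^{-\eps(1-\eps)}f^\eps$. Here
$g(t)=(c/t)^{1-\eps}$ for $t<1$, so
$\mbe[M_sg(p)]\ge(e^{-\eps}cW)^{1-\eps}$. By \eqref{nec}, $c\le e/W$.

(iii) By the duality in H\"older's inequality, the supremum of $\int f^\eps g$
over densities $f$ is $(\int g^{1/(1-\eps)})^{1-\eps}$. Moreover
$\int_0^1g^{1/(1-\eps)}=\int_0^\infty\beta(y^{1-\eps})y^{-2}dy$. This proves
necessity. For sufficiency, apply Theorem~\ref{post} to the level function
$y\mapsto\beta(y^{1-\eps})$ and use \eqref{dual} with $\rho=w$.

(iv) Take $f=t^{-1}\mathbf 1_{[0,t)}$. Then \eqref{nec} gives
$\eps^{1/s}g(t)\le1$ for all $t\in(0,1)$. So if $y<\eps^{1/s}$, then
$\beta(y)\le t$ for all such $t$. \qed

\medskip\noindent{\bf Proof of Proposition~\ref{limits}.}
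(i) Let $y\in(0,1]^n$ satisfy
$\sigma:=\sum_Jw_Jr_J\prod_{i\notin J}y_i^{-1}<1/\delta$. Put $t=\prod y_i$
and choose $c\in(\delta,1]$ with $c\sigma\le1$. In the construction, take
\[
v=\frac ct\,\ind{Y_i<y_i\text{ for all }i},\qquad
F_J=\frac{c\,r_J}t\,\ind{Y_i<y_i\text{ for all }i\in J},
\]
and a uniform $p$ with $p<t$ on $\{v>0\}$. Then $\mbe v=c$ and
$\sum w_J\mbe F_J=c\sigma$. The ratios equal $r$ on $\{v>0\}$. If
$\Delta(r)\ge t$, the failure probability is $c>\delta$. Hence $\Delta(r)<t$.
For $k$ folds, let the product of the $y_i$ over fold $j$ decrease to
$\delta r_j$.

(ii) Fix integers $A,d\ge2$, and let $n$ be a large multiple of $A!$. Let $w$
be uniform on the sets of size $d$, and put $\eps=d/n$. Give index $i$ the
color $1+\lfloor AY_i\rfloor$, and put
\[
F_J=A^{d-1}\ind{J\text{ is monochromatic}},
\]
so that $\mbe F_J=1$. For $1\le b\le A$, let $S_b$ be the event that each of
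the colors $1,\dots,b$ occurs exactly $n/b$ times. These events are disjoint.
On $S_b$, the uniform distribution on monochromatic sets of size $d$ is
$\eps$-balanced. Hence on $S_b$
\[
M^*\ge m_b:=A^{d-1}\,b\binom{n/b}d\Big/\binom nd,
\qquad\text{and}\qquad\lim_{n\to\infty}m_b=(A/b)^{d-1}.
\]
Put $t_0=0$ and $t_b=\mbp(S_1\cup\dots\cup S_b)$. Since
$\mbp(S_b)=A^{-n}n!/((n/b)!)^b$, Stirling's formula gives
$t_b^\eps\to(b/A)^d$. The space has no atoms, so we can choose a uniform $p$
that is uniform on $(t_{b-1},t_b)$ given $S_b$.

For the proposed level, $g(t)=c^{1-\eps}\eps t^{\eps-1}$ when $t<1$. Therefore
\[
\mbe[M^*g(p)]\ge c^{1-\eps}\sum_{b=1}^Am_b(t_b^\eps-t_{b-1}^\eps)
\ \xrightarrow[n\to\infty]{}\
c\sum_{b=1}^A\frac bA\Bigl(1-\bigl(1-\tfrac1b\bigr)^d\Bigr).
\]
As $d\to\infty$, the limit tends to $c(A+1)/2$. Taking $A$, then $d$, then $n$
large enough contradicts \eqref{nec}. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{complete}.} For $t\in(0,1]$, let
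$K_x(h,t)$ be the probability that on input $x$ the procedure returns $h$ with
a level at least $t$. This is nonincreasing and left-continuous in $t$. We
first find $c\ge0$ and nonincreasing functions $g_h:(0,1]\to[0,1]$ such that
\begin{equation}\label{budget}
c+\sum_h\int_0^1g_h\le\delta,\qquad
\sum_h\sup_t\bigl(K_x(h,t)-g_h(t)\bigr)_+\le c\quad\text{for all }x .
\end{equation}

Restrict attention to finitely many inputs, finitely many objects and a grid
$0=t_0<t_1<\dots<t_N=1$. Consider the linear program that maximizes
$\sum_{x,h,j}q_{xhj}K_x(h,t_j)$ over probability vectors $P$ and arrays
$q\ge0$ with
\[
\sum_jq_{xhj}\le P(x),\qquad\sum_xq_{xhj}\le t_j-t_{j-1}.
\]
Given a feasible point, use the extra uniform variable to define $p_h$ with
$\mbp(X=x,\,p_h=t_j)=q_{xhj}$, and $p_h=\infty$ otherwise. The events
$\{p_h\le t\}$ are nested and satisfy {\bf(A)}, and the objective is the
resulting failure probability. So the value of the program is at most
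$\delta$. By linear programming duality there are nonnegative $c$, $g_{hj}$
and $s_{xh}$ with
\[
c+\sum_{h,j}(t_j-t_{j-1})g_{hj}\le\delta,\qquad
K_x(h,t_j)\le g_{hj}+s_{xh},\qquad\sum_hs_{xh}\le c .
\]
As $K_x(h,\cdot)$ is nonincreasing and at most $1$, we may replace $g_{hj}$ by
$\min(1,g_{h1},\dots,g_{hj})$. Set $g_h=g_{hj}$ on $(t_{j-1},t_j]$, and
$g_h=0$ for the omitted objects.

The set of pairs $(c,g)$ that satisfy the first inequality of \eqref{budget}
is compact in the topology of pointwise convergence. Indeed, on monotone
functions with values in $[0,1]$ the integral is a uniform limit of Riemann
sums, so the set is closed in a product of compact intervals. The second
inequality is a family of closed constraints, each involving one input,
finitely many objects and one level per object. We have shown that any finite
number of them can be met. Compactness gives \eqref{budget}. We may replace
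each $g_h$ by its left-continuous version, which is no smaller and has the
same integral.

Put $G_h=\int g_h$ and $s_x(h)=\sup_t(K_x(h,t)-g_h(t))_+$. The supremum may be
taken over rational $t$, so it is measurable in $x$. Take
$w_\emptyset=w_{\{1\}}=1/2$ and define the priors by
\[
\delta w_\emptyset\pi_\emptyset(h)=G_h,\qquad
\delta w_{\{1\}}\pi_{\{1\}}(h)=s_x(h).
\]
They are correctly normalized by \eqref{budget}. For finite $y$, let
$\beta_h(y)$ be the length of $\{t:y\,g_h(t)\ge G_h\}$ if $G_h>0$, and zero
otherwise. Let $\beta_h(\infty)=1$. Then $\beta_h$ is nondecreasing and
$\int\beta_h(y)y^{-2}dy\le1$.

Write $v=U\theta_x(h)$. Formula \eqref{psi} gives $\Psi(a)=\infty$ if
$v\le s_x(h)$, and $\Psi(a)=G_h/(v-s_x(h))$ otherwise. So the level of
Theorem~\ref{post} is at least $t$ whenever $v\le s_x(h)+g_h(t)$. The
probability of returning $h$ with a level at least $t$ is therefore at least
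\[
\min\{\theta_x(h),\ s_x(h)+g_h(t)\}\ge K_x(h,t),
\]
which is the required stochastic ordering. \qed

\end{document}
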